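\documentclass[aps,prd,nofootinbib,eqsecnum,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\NoZ}{No$\mathbb{Z}$}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\te}{\tilde\epsilon}

\begin{document}

\title{Doughnuts cannot be untwisted: Exact results for thick tori around equatorially asymmetric black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thick fluid torus is expected to lose its north--south symmetry when the central black hole does. Chen, Hackmann, and Trova found such a twist in the \NoZ{} spacetime for constant specific angular momentum $\ell$, and argued from a large-radius expansion that other profiles cannot remove it, apart from fine-tuned exceptions. We treat the problem exactly. For deviations from Kerr proportional to any odd power of $\cos\theta$, we prove that every bound corotating barotropic torus has strictly higher pressure at each point of one hemisphere than at its mirror image, whatever the profile of $\ell$, and we obtain a formula for the difference in enthalpy. For an arbitrary smooth deviation function, a single symmetric barotropic torus forces that function to be even at all latitudes the torus reaches, so no fine-tuned exceptions exist. For general metrics, a counterexample shows that the statement fails in fixed coordinates. We prove an invariant version instead. A Kerr-like metric defines its own reflection, and near the mirror surface the enthalpy ratio of two mirror rings is the inverse ratio of their circumferences, independently of the rotation law.
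\end{abstract}

\maketitle

\section{Introduction}

The Kerr geometry is invariant under reflection across its equatorial plane. This $\mathbb{Z}_2$ symmetry does not follow from stationarity and axisymmetry, and rotating black holes can lose it in theories with parity-violating interactions \cite{Cardoso,Cano,Tahara}. A test of the symmetry is therefore a test of the Kerr hypothesis, provided that one has a feature which asymmetric black holes cannot hide.

The shadow does not always qualify, because its boundary can remain symmetric when the spacetime is not \cite{Cunha,Chen20}. Orbiting matter is more promising. Circular geodesics generically leave the equatorial plane \cite{Datta,ChenYang}, and the resulting curved thin disk affects images and line profiles \cite{ChenPu}. The thermal emission of such a disk was recently computed for a metric conformal to Kerr \cite{Hassani}.

Thick disks, or Polish doughnuts \cite{FM,AJS,KJA}, have more freedom than thin ones. They are partly supported by pressure, so their specific angular momentum $\ell$ is not fixed by the metric \cite{DF}, and a suitable profile might conceal the asymmetry of the background. Asymmetric tori with constant $\ell$ are known in the NUT spacetime \cite{JP} and in the C-metric \cite{Faraji}. To our knowledge, the only study of general profiles is that of Chen, Hackmann, and Trova \cite{CHT}. They considered the \NoZ{} metric with the deviation function $\te=\epsilon May$, where $y=\cos\theta$, and found numerically that tori with constant $\ell$ are displaced to one side. They then prescribed symmetric equipotentials, solved a quadratic equation for $\ell$, and argued that its discriminant becomes negative near $y=0$.

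Three questions remain after that work. First, the sign of the discriminant is obtained at $r\to\infty$, which does not decide the matter for a torus of finite size, and the direction of the twist is demonstrated only in examples. Second, the argument gives no obstruction for $\te\propto y^3$, where Ref.~\cite{CHT} exhibits a fine-tuned profile. Third, its extension to other metrics uses the map $y\to-y$, which depends on the coordinates.

In this paper we answer these questions without an expansion in the radius, the spin, or the thickness of the disk. The main tool is a choice of variables in which the von Zeipel cylinders are straight lines. It allows the Euler equation to be integrated from a point to its mirror image without knowledge of the rotation law.

We proceed as follows. In sec.~\ref{sec:metric} we write the \NoZ{} metric in these variables, and in sec.~\ref{sec:fluid} we do the same for the fluid. In sec.~\ref{sec:twist} we derive the direction and the amount of the twist. In sec.~\ref{sec:rigid} we prove the no-go theorem for an arbitrary deviation function. General metrics are treated in sec.~\ref{sec:general}, and sec.~\ref{sec:con} contains our conclusions.

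\section{The \NoZ{} black hole in adapted variables}\label{sec:metric}

We take $0<a\le M$ and work outside the horizon, $r>r_+\ge M$, where $r_+$ is the larger root of $\Delta=r^2-2Mr+a^2$. The mirror image of a point $x=(r,y)$ is $\bar x=(r,-y)$. A prime denotes the derivative of a function of one variable. Let
\begin{equation}
b(y)=a^2y^2+\te(y)\,,\qquad \Sigma=r^2+b\,,\qquad \kappa(r)=\frac{\Delta}{r}\,,\qquad \zeta(y)=\frac{y^2}{1-y^2}\,,
\end{equation}
and note that $0<\kappa<r$ and $0<\kappa'=1-a^2/r^2<1$. The \NoZ{} metric \cite{Chen20,ChenYang} has $g^{rr}=\Delta/\Sigma$, $g^{yy}=(1-y^2)/\Sigma$, and
\begin{equation}
g^{tt}=-\frac{\xi}{\sigma}\,,\qquad g^{t\varphi}=-\frac{2Ma}{\sigma}\,,\qquad g^{\varphi\varphi}=\frac{\eta}{\sigma}\,,\label{inv}
\end{equation}
where
\begin{equation}
\sigma=\kappa\Sigma\,,\qquad \xi=\sigma+2M(r^2+a^2)\,,\qquad \eta=r-2M+\kappa\zeta\,.\label{sxe}
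\end{equation}
Inverting these components gives Eqs.~(2.1)--(2.4) of Ref.~\cite{CHT}. By Eqs.~\eqref{inv} and \eqref{sxe}, the scalar products of the Killing vectors determine $r$ and $y^2$. The pairing of $x$ with $\bar x$ thus has an invariant meaning in this spacetime.

We assume that $\te$ is smooth, that $\te(0)=0$, and that the exterior is regular and Lorentzian, i.e., $\Sigma>0$ and $\xi\eta+4M^2a^2>0$. Our main examples are
\begin{equation}
\te(y)=\epsilon Ma\,y^k\,,\qquad k=1,3,5,\dots\,,\qquad 0<\epsilon\le2\,,\label{family}
\end{equation}
for which $-M^2\le b\le3M^2$ and both conditions hold.\footnote{With $\Sigma_0=r^2+a^2y^2$, the quantity $\xi\eta+4M^2a^2$ has the sign of $\Sigma_0\Sigma-2Mr\te=\Sigma_0^2-(2Mr-\Sigma_0)\te$. The first form is positive for $y\le0$. For $y>0$, use $2Mr-\Sigma_0<M^2(1-y^2)$ and $2y(1-y^2)<1$ in the second.} This family contains both models of Ref.~\cite{CHT}, over the whole range of $\epsilon$ used there. Negative $\epsilon$ is obtained by reflection.

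We shall use $(\xi,\eta)$ in place of $(r,y)$. The Jacobian is given by
\begin{equation}
d\xi\wedge d\eta=\kappa J\,dr\wedge dy\,,\qquad J=A\zeta'-Bb'\,,\qquad A=\partial_r\xi=3r^2+a^2+\kappa'b\,,\qquad B=\partial_r\eta=1+\kappa'\zeta\,.
\end{equation}
A level curve of $\eta$, which we call an $\eta$-curve, is an even graph $r(y)$. Along it,
\begin{equation}
\frac{dr}{dy}=-\frac{\kappa\zeta'}{B}\,,\qquad \frac{d\xi}{dy}=-\frac{\kappa J}{B}\,.\label{etacurve}
\end{equation}
In particular, every point is joined to its mirror image by an $\eta$-curve, and $r$ is smallest at the two ends of this arc.

Two properties of the family \eqref{family} will be needed. The first concerns the sign of $J$.

\smallskip
\noindent(P1) \textit{One has $J<0$ for $y<0$. If $k\ge3$, then $J$ has the sign of $y$. If $k=1$, then at each zero of $J$ its derivative $dJ/dy$ along the $\eta$-curve is positive.}
\smallskip

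To see this, let $m=A/B$ and use $1\le B\le1/(1-y^2)$. For $y<0$ we have $m>a^2(1-y^2)$, so $m\zeta'<2a^2y\le b'$ and $J<0$. For $y\ge0$ we have $m\ge(3r^2+a^2)(1-y^2)$, and hence
\begin{equation}
\frac{J}{B}\ge2M^2\left(\frac{3y}{1-y^2}-ky^{k-1}\right).
\end{equation}
For $k\ge3$ and $y>0$ this is positive, because $ky^{k-2}(1-y^2)\le2$. For $k=1$ it confines the zeros of $J$ to $0\le y<1/3$. Let a dot denote $d/dy$ along an $\eta$-curve in that range. Equation~\eqref{etacurve} gives $\dot B\le\zeta'$ and $\dot A\ge-6(r^2+a^2)\zeta'\ge-3A\zeta'$, so that $\dot m\ge-4m\zeta'$. Therefore
\begin{equation}
\frac{d}{dy}\frac JB\ge m\left(\zeta''-4\zeta'^2\right)-2a^2=m\,\frac{2-12y^2-6y^4}{(1-y^2)^4}-2a^2\ge4a^2\cdot\frac{16}{27}-2a^2>0\,,
\end{equation}
which proves (P1). The second property compares points with the same $(\xi,\eta)$.

\smallskip
\noindent(P2) \textit{If $x_1$ and $x_2$ have the same $(\xi,\eta)$, with $y_1>0$ and $y_2<y_1$, then $|y_2|<y_1$ and $\sigma(x_2)<\sigma(x_1)$.}
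\smallskip

Indeed, $\xi$ increases with $y$ on the southern half of an $\eta$-curve. If $y_2\le-y_1$, we would get $\xi(x_2)\le\xi(\bar x_1)<\xi(x_1)$, a contradiction. Thus $|y_2|<y_1$ and $r_2>r_1$, and the claim follows from $\sigma=\xi-2M(r^2+a^2)$.

\section{Polish doughnut with arbitrary specific angular momentum}\label{sec:fluid}

Consider a non-self-gravitating perfect fluid with pressure $p$, enthalpy density $w>0$, and four-velocity $u^\mu=u^t(1,0,0,\Omega)$, where $u^t>0$ and $u_t<0$. With $\ell=-u_\varphi/u_t$, Eq.~\eqref{inv} gives
\begin{equation}
H\equiv\frac{1}{u_t^2}=\frac{\xi-4Ma\ell-\eta\ell^2}{\sigma}\,,\qquad \Omega=\frac{2Ma+\eta\ell}{\xi-2Ma\ell}\,,\qquad \frac{H_\ell}{H}=-\frac{2\Omega}{1-\ell\Omega}\,.\label{HOm}
\end{equation}
Both $\xi-2Ma\ell$ and $1-\ell\Omega$ are positive. On functions of $(r,y,\ell)$, the subscripts $r$, $y$, $\ell$ denote partial derivatives with the other two variables fixed, and $d_0$ is the differential at fixed $\ell$. The Euler equation \cite{AJS,CHT} reads
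\begin{equation}
\frac{dp}{w}=\frac12\,d_0\ln H\,.\label{euler}
\end{equation}
For a barotropic fluid the left-hand side is $-d\cW$. We set $h=e^{\cW_s-\cW}$, where $\cW_s$ is the value of the potential on the surface. The pressure is an increasing function of $h$. For an isentropic fluid, $h$ is the specific enthalpy in units of its surface value.

By a \textit{torus} we mean a connected open region $\cT$ of the meridional plane, whose closure is compact and avoids the horizon and the axis, together with a barotropic solution of Eq.~\eqref{euler} such that $h>1$ in $\cT$ and $h=1$ on its boundary. We take $h$ and $\ell$ to be $C^2$ up to the boundary. Cusps and multiple centers are allowed. The torus is \textit{bound} if $-u_t<1$ on its closure. A \textit{chord} is a maximal open interval of a line $y=\mathrm{const}$ inside $\cT$.

Introduce the Bernoulli function $\cE=-hu_t$, so that $h^2=\cE^2H$ (cf.\ Ref.~\cite{Gourgoulhon}). Equation~\eqref{euler} says that $d(h^2)=\cE^2d_0H$. After multiplication by $\sigma$ it takes the form on which this paper rests:
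\begin{equation}
\psi\equiv\sigma h^2=\cE^2\left(\xi-4Ma\ell-\eta\ell^2\right),\qquad d\psi=\cE^2\left(d\xi-\ell^2d\eta\right).\label{psi}
\end{equation}

We also need the relativistic von Zeipel theorem \cite{Abramowicz71,KJA}, whose derivation we recall. Differentiating $h^2=\cE^2H$ gives $d\ln\cE=\Omega\,d\ell/(1-\ell\Omega)$, and therefore $d\Omega\wedge d\ell=0$. Equivalently, $\vartheta\wedge d\ell=0$, where
\begin{equation}
\vartheta\equiv\Omega\,d\xi-\ell\,d\eta=-(\xi-2Ma\ell)\,d_0\Omega\,.\label{theta}
\end{equation}
Where $\vartheta\ne0$, the connected curves annihilated by $\vartheta$ are the von Zeipel cylinders, and $\ell$, $\Omega$, and $\cE$ are constant on each of them. The usual equation of a cylinder \cite{DF} becomes that of a straight line, $\Omega\xi-\ell\eta=2Ma(1+\ell\Omega)$. By Eq.~\eqref{psi}, \textit{two points of one cylinder with the same $(\xi,\eta)$ have the same $\psi$.}

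So far only the form \eqref{inv} has been used. For the \NoZ{} metric, with $P=r^2+a^2-a\ell$, we have in addition
\begin{equation}
H=1+\frac{n}{\sigma}\,,\qquad n=2M(r^2+a^2)-4Ma\ell-\eta\ell^2\,,\qquad N\equiv\frac n\kappa=\frac{P^2}{\Delta}-r^2-(\ell-a)^2-\ell^2\zeta\,.\label{n}
\end{equation}
The function $n$ does not depend on $\te$, and a fluid ring is bound when $n>0$. Marginally bound rings have the following property.

\smallskip
\noindent(P3) \textit{Fix $y$, and let $\ell(r)$ be a continuous solution of $n=0$. Then $n_r(r,y,\ell(r))$ has a positive derivative at each of its zeros.}
\smallskip

For the proof, note first that
\begin{equation}
D\equiv\tfrac14n_\ell^2+\eta n=2M\kappa\left[r^2+\zeta(r^2+a^2)\right]>0\,.
\end{equation}
Hence $n_\ell\ne0$ when $n=0$, the solution is smooth, and $\ell'=-n_r/n_\ell$. At a zero $r_0$ of $n_r$, the derivative in question is thus $n_{rr}$. At fixed $y$ and $\ell$, the product $rn$ is a cubic in $r$ with a double root at $r_0$, say $rn=2M(r-r_0)^2(r-r_3)$. At $r=r_+$ it equals $P^2\ge0$. So $r_3\le r_+<r_0$ and $n_{rr}>0$.

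If $u_t=-1$ on a radial interval, Eq.~\eqref{euler} gives $\partial_rp=wn_r/(2\sigma)$ there. By (P3), \textit{the pressure has no local maximum along a radial interval on which $n$ vanishes identically.} This holds whether or not the fluid is barotropic.

\section{Direction and amount of the twist}\label{sec:twist}

We now state our first main result. It requires no particular rotation law and, for corotating tori, no monotonicity or stability condition.

\smallskip
\noindent\textbf{Theorem 1.} \textit{Consider a bound torus in the spacetime \eqref{family}. Suppose that either $\ell>0$ on its closure, or $\ell<0$ and $\partial_r|\ell|\ge0$ there. Then for every point $x=(r,y)$ of the torus or its surface with $y>0$, the mirror point $\bar x$ lies in the interior of the torus, and}
\begin{equation}
h(\bar x)^2-h(x)^2=\frac{2\epsilon Ma\,y^k}{r^2+a^2y^2-\epsilon Ma\,y^k}\left[h(x)^2-\langle\cE^2\rangle\right]>0\,.\label{twist}
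\end{equation}
\textit{Here $\langle\cE^2\rangle<1$ is an average of $\cE^2$, which lies between the smallest and the largest value of $u_t^2$ on the surface.}
\smallskip

Our strategy is to join $x$ to $\bar x$ by an arc of a cylinder followed by an arc of an $\eta$-curve, because Eq.~\eqref{psi} can be integrated along both. The work lies in showing that this path stays inside the fluid. To this end we define $U=\sigma/P$ and $V=n/P$, so that $H=1+V/U$, and we first prove that
\begin{equation}
P>0\,,\qquad U_r>0\,,\qquad V_r>0\,,\qquad \ell\Omega>0\label{ineq}
\end{equation}
throughout the torus.

The inequality $P>0$ is obvious for $\ell<0$. For $\ell>0$ the fluid rotates faster than the zero angular momentum observers, $\Omega>2Ma/\xi>0$. Thus $2Ma+\eta\ell>0$, and $P>0$ follows from the identity
\begin{equation}
2MP=n+\ell\,(2Ma+\eta\ell)\,.\label{Pid}
\end{equation}

For the second inequality, we use $\Delta\le(r-M)^2$ and $\Sigma\le r^2+3M^2$ in
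\begin{equation}
\frac{U_r}{U}=\frac{2(r-M)}{\Delta}-\frac1r+\frac{2r}{\Sigma}-\frac{2r}{P}\,.
\end{equation}
If $\ell-a\le M$, then $P\ge r^2-M^2$. Since $2r/\Sigma\ge1/(r+M)$, we find $U_r/U\ge1/(r-M)-1/r>0$. If $\ell-a>M$, then $N>0$ gives $P^2>\Delta(r^2+M^2)$, and so
\begin{equation}
\frac{U_r}{U}>\frac{2}{r-M}\left(1-\frac{r}{\sqrt{r^2+M^2}}\right)+\frac{r^2-b}{r\Sigma}\,.
\end{equation}
This is positive when $b\le r^2$. Otherwise $r<\sqrt3M$, the first term exceeds $2(2-\sqrt3)/r>1/(2r)$, and the second is at least $-1/(2r)$. Hence $U_r>0$ in all cases, including on the surface.

The last two inequalities use the finite extent of the torus. We have $n_r=4Mr-B\ell^2$ and
\begin{equation}
P^2V_r=Pn_r-2rn=\ell^2C\,,\qquad C=\frac{2r(2Ma+\eta\ell)}{\ell}-PB\,,\qquad C_\ell=-\frac{a\,n_r}{\ell^2}\,.\label{C}
\end{equation}
It suffices to prove $C>0$, which also implies $\ell\Omega>0$. Fix a chord, with inner end $r_0$, and let $\ell_0$ be the value of $\ell$ there. Since $h$ does not decrease as one enters the fluid, $H_r\ge0$ at $r_0$. Together with $H>1$, this gives
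\begin{equation}
N_r=\Sigma H_r+2r(H-1)>0\,,\qquad V_r=UH_r+(H-1)U_r>0\qquad\text{at }(r_0,\ell_0)\,.\label{edge}
\end{equation}

Suppose first that $\ell>0$. The marginally bound value $\ell_b(r)=2M(r^2+a^2)/(2Ma+\sqrt D)$ solves $n=0$. The linear function $n_\ell=-2(2Ma+\eta\ell)$ is negative at zero, at $\ell_b$, and at the value carried by the fluid. A bound fluid therefore has $0<\ell<\ell_b$, and $P>0$ on $[0,\ell_b]$ by Eq.~\eqref{Pid}. In terms of $q=P/\Delta$,
\begin{equation}
N_r=-2\left[(r-M)q^2-2rq+r\right].
\end{equation}
This is concave in $q$ and equals $2M$ at $q=1$. When $\ell$ increases from $\ell_0$ to $\ell_b$ at $r=r_0$, the value of $q$ decreases, but it stays above $1$ because $P^2\ge\Delta r^2>\Delta^2$. Concavity and Eq.~\eqref{edge} then give $n_r=\kappa N_r>0$ at $(r_0,\ell_b(r_0))$. By (P3), $n_r>0$ at $(r,\ell_b(r))$ for all $r\ge r_0$, and hence $n_r>0$ for all $0<\ell\le\ell_b(r)$. So $C$ decreases with $\ell$ on this interval. Its value $Pn_r/\ell_b^2$ at the endpoint is positive, which proves $C>0$ on the chord.

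Suppose next that $\ell<0$ and $\partial_r\ell\le0$. By Eq.~\eqref{edge}, $C>0$ at $r_0$. Moreover,
\begin{equation}
C<r^2-4Mr-a^2+\zeta\left(2\Delta-r^2+\frac{a^4}{r^2}\right),
\end{equation}
and the right-hand side is negative for $r\le3M$, where $2\Delta\le r^2-M^2$. Any zero of $C$ on the chord thus has $r>3M$. At such a zero, Eqs.~\eqref{Pid} and \eqref{C} give $n_r=2rn/P>0$, hence $C_\ell<0$, and
\begin{equation}
C_r=\frac Pr\left[1+\zeta\left(1-\frac{3a^2}{r^2}\right)\right]>0\,.
\end{equation}
The total derivative $C_r+C_\ell\,\partial_r\ell$ is then positive, so $C$ cannot have a first zero. This completes the proof of \eqref{ineq}.

We can now describe the cylinders. Equations~\eqref{HOm} and \eqref{Pid} give $\ell\Omega=(2M-V)/(2M+U)$, from which
\begin{equation}
\ell\,\vartheta=P\left(d_0V+\ell\Omega\,d_0U\right),\qquad H=(1-\ell\Omega)\left(1+\frac{2M}{U}\right).
\end{equation}
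By \eqref{ineq}, $\vartheta(\partial_r)$ has the sign of $\ell$, so each cylinder is a graph $r(y)$. Followed in either direction, it must leave every compact subset of $\cT$. Its constant value of $\cE$ is therefore a value of $-u_t$ on the surface, and $\cE<1$ everywhere. Along a cylinder,
\begin{equation}
\frac{dU}{dy}=\frac{\kappa}{P}\,\frac{b'V_r+\ell^2\zeta'U_r}{V_r+\ell\Omega U_r}\,,\qquad \frac{d\eta}{dy}=\frac{\kappa\,\Omega}{\vartheta(\partial_r)}\,J\,.
\end{equation}
The first expression is positive for $y>0$, so $h^2=\cE^2H$ increases as one descends a cylinder in the northern hemisphere. The second has the sign of $J$, and it shows that a cylinder is tangent to the $\eta$-curve wherever $J=0$. By (P1), on both kinds of curve, once $J\le0$ at some point, $J<0$ at all lower points.

We are ready to construct the path. Let $x=(r_1,y_1)\in\cT$ with $y_1>0$, and let $\mathcal K$ be the compact subset of $\cT$ on which $h\ge h(x)$. We first find a point $x_*\in\mathcal K$ that has the same $\xi$, $\eta$, and $\psi$ as $x$, with $J(x_*)\le0$ and $-y_1<y_*\le y_1$.

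If $J(x)\le0$, take $x_*=x$. Otherwise, descend the cylinder through $x$. It stays in $\mathcal K$ while $y\ge0$, so it reaches a first zero of $J$ at some $y_f\in[0,y_1)$. During the descent, $\eta$ decreases until $y=y_f$ and increases afterwards. As long as $\eta\le\eta(x)$, each point below $y_f$ has the same $\eta$ as a point of the cylinder with $y_f<y\le y_1$. Since $\Omega\neq0$, the two points also have the same $\xi$, and hence the same $\psi$. By (P2) the lower point has the larger $h$, so it lies in $\mathcal K$. The cylinder cannot remain in $\mathcal K$ indefinitely. Thus $\eta$ returns to the value $\eta(x)$, and it does so at a point $x_*$ with the required properties.

From $x_*$, descend the $\eta$-curve to $\bar x$. On this arc $r\ge r_1$, and $\xi$ decreases monotonically from $\xi(x)$ to $\xi(\bar x)$. As long as the arc is in $\cT$, Eqs.~\eqref{psi} and \eqref{sxe}, together with $\cE<1<h(x)$, give
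\begin{equation}
\psi=\psi(x)-\int_\xi^{\xi(x)}\cE^2\,d\xi\ \ge\ h(x)^2\left[\sigma(x)-\xi(x)+\xi\right]\ \ge\ h(x)^2\sigma\,.
\end{equation}
The arc therefore never leaves $\mathcal K$, and $\bar x\in\cT$. Let $\langle\cE^2\rangle$ be the average of $\cE^2$ over the arc with respect to $\xi$. Since $\xi(x)-\xi(\bar x)=2\kappa\te(y_1)$, the equality above becomes
\begin{equation}
\Sigma(\bar x)h(\bar x)^2=\Sigma(x)h(x)^2-2\te(y_1)\langle\cE^2\rangle\,,
\end{equation}
which is Eq.~\eqref{twist}. The statement for surface points follows by continuity, because $\langle\cE^2\rangle$ is bounded away from $1$. This proves Theorem 1.

The theorem gives a precise meaning to the twist of the entire torus: the northern part of every isobar, once reflected, lies strictly within the region of higher pressure. At given $x$ and $h(x)$, the rotation law enters Eq.~\eqref{twist} only through $\langle\cE^2\rangle$, and it cannot make the bracket smaller than the minimum of $1-u_t^2$ on the surface. The role of the binding assumption is visible in
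\begin{equation}
\sigma H_y=-\kappa\ell^2\zeta'-\frac{n\,b'}{\Sigma}\,.\label{Hy}
\end{equation}
For $k=1$, the vertical pressure gradient at an unbound equatorial ring would point the other way. The same formula places every center and cusp of a bound torus at $y<0$ when $k=1$, in agreement with the examples of Ref.~\cite{CHT}. For $k\ge3$, the equatorial circular geodesics are exactly those of Kerr. A thin disk is then flat, although all the thick tori of Theorem 1 are twisted.

\section{No-go theorem for an arbitrary deviation function}\label{sec:rigid}

We next drop the form \eqref{family}, the binding assumption, and all conditions on the sign of $\ell$. A torus is called \textit{symmetric} if $\cT$ and $p$ are invariant under $y\to-y$.

\smallskip
\noindent\textbf{Theorem 2.} \textit{If the \NoZ{} spacetime admits a symmetric torus, then $\te(y)=\te(-y)$ for every $y$ reached by the torus. If $\te'(0)\ne0$, there is no symmetric torus even when the fluid is non-barotropic and $\ell$ is merely continuous.}
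\smallskip

In the second statement, a torus is defined as before, with a $C^1$ pressure that is constant on the boundary and larger inside. Its proof is short. A symmetric torus is connected, so it has a chord on $y=0$, where $\partial_yp=0$. By Eq.~\eqref{Hy}, $n=0$ on the whole chord. This extends to fluid rings the observation of Ref.~\cite{CHT} that the marginally bound geodesic stays on the equator. But $p$ attains a maximum inside the chord, which was excluded at the end of sec.~\ref{sec:fluid}.

This obstruction differs from the one proposed in Ref.~\cite{CHT}. There the equipotentials have slope $dy/dr=c(r)/y$, and the discriminant is given by Eqs.~(4.6)--(4.9) of that paper. At fixed $r$ with $c\ne0$, its numerator behaves as $8\epsilon^2a^2M^3r^3\Delta c^2/y^2$ when $y\to0$, and this is positive. Real profiles of $\ell$ thus do exist close to the equator. They fail because they are marginally bound on it and cannot support a pressure maximum.

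For the first statement, we compare the Euler equation with its mirror image and derive a differential inequality for $\delta(y)=\te(y)-\te(-y)$. Regard $F=\ln H$ as a function of $(r,\zeta,\ell,b)$. Let $b_\pm(y)=b(\pm y)$ and $\ell_\pm(r,y)=\ell(r,\pm y)$, and let a superscript $\pm$ denote evaluation at $(\ell_\pm,b_\pm)$. Since $h$ is even, Eq.~\eqref{euler} gives
\begin{equation}
F_r^+=F_r^-\,,\qquad F_\zeta^+\zeta'+F_b^+b_+'=F_\zeta^-\zeta'+F_b^-b_-'\,.\label{pair}
\end{equation}
Here $F_b=-n/(\sigma\Sigma H)$. By Eqs.~\eqref{HOm} and \eqref{theta}, $F_{r\ell}$ vanishes exactly when $\vartheta(\partial_r)$ does.

Call a point $(r_0,y_0)\in\cT$ \textit{regular} if $\delta=0$, $\ell_+=\ell_-$, $n\ne0$, and $F_{r\ell}\ne0$ there. On the line $r=r_0$ near a regular point, the first equation in \eqref{pair} and the mean value theorem give $|\ell_+-\ell_-|\le c_1|\delta|$ for some constant $c_1$. The second equation then gives $|\delta'|\le c_2|\delta|$. By Gr\"onwall's inequality, $\delta$ vanishes in a neighborhood of $y_0$. It remains to find enough regular points.

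We start on $y=0$, where $\delta=0$ and $\ell_+=\ell_-$ automatically. The metric components there are those of Kerr, and the quadratic polynomial $H_r$ in $\ell$ has the discriminant
\begin{equation}
4\left[(\partial_rg^{t\varphi})^2-\partial_rg^{tt}\,\partial_rg^{\varphi\varphi}\right]=\frac{16M}{r\Delta^2}>0\,.\label{disc}
\end{equation}
At the pressure maximum of an equatorial chord, $H_r=0$. This root is simple, so $F_{r\ell}\ne0$ at and near that point. By (P3), $n$ does not vanish identically on any interval around the maximum. Hence the chord contains a regular point.

Now let $[0,y_0]$ be the largest interval on which $\delta=0$, and suppose that the torus has a chord at $y=y_0>0$. By (P3), $n\ne0$ on some open interval $I$ of this chord. At $y=y_0$, the function $J$ is rational in $r$ and grows as $3r^2\zeta'$, so we may shrink $I$ until $J\ne0$ on it.

On $I$ we have $\delta=\delta'=0$. The solution and its mirror image thus have the same values of $\psi$, $\xi$, $\eta$ and of their differentials. Because $d\xi\wedge d\eta\ne0$, the second relation in \eqref{psi} shows that they have the same $\cE^2$ and $\ell^2$. The first relation then gives $\ell_+=\ell_-$.

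Finally, $\ell$ and $\Omega$ never vanish together, so $\vartheta\ne0$ on $I$. If $\vartheta(\partial_r)$ vanished identically on $I$, this interval would be part of a cylinder. Then $\ell$, $\Omega$, and the rational function $\Omega\xi-\ell\eta$ of $r$ would be constant. This is impossible, since $\xi$ grows as $r^3$ and $\eta$ grows linearly. So $I$ contains a regular point, and $\delta$ vanishes beyond $y_0$. This contradiction proves Theorem 2.

The conclusion on $\te$ cannot be strengthened, because a torus is insensitive to $\te$ at latitudes that it does not reach. The theorem also settles the cubic example of Ref.~\cite{CHT}. The profile found there is obtained from the ratio of the two components of the Euler equation, which does not guarantee that a potential $\cW$ exists. By Theorem 2, neither that profile nor any other yields a symmetric barotropic torus.

\section{General rotating spacetimes}\label{sec:general}

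Reference~\cite{CHT} also considers the general class
\begin{equation}
\left(g^{tt},g^{t\varphi},g^{\varphi\varphi}\right)=\left(g^{tt},g^{t\varphi},g^{\varphi\varphi}\right)_{\rm Kerr}+y\,(f_1,f_2,f_3)\,,\label{class}
\end{equation}
where the functions $f_i(r,y^2)$ decay at large $r$ and do not vanish at $y=0$. We first show that no analogue of Theorem 2 for the map $y\to-y$ can hold throughout this class. Take a Kerr doughnut with constant $\ell=\ell_0\neq0$, and set
\begin{equation}
g^{\mu\nu}=g^{\mu\nu}_{\rm Kerr}+yf\,\chi^\mu\chi^\nu\,,\qquad \chi=\ell_0\partial_t+\partial_\varphi\,,\qquad f=\frac{\epsilon M^3}{r^5}\,.\label{counter}
\end{equation}
This has the form \eqref{class} with $(f_1,f_2,f_3)=(\ell_0^2,\ell_0,1)f$, and it obeys the fall-off bounds of Ref.~\cite{CHT}. Since $\chi$ is a Killing vector of Kerr, the deformation is smooth on the axis and on the horizon, and the exterior is regular for small $\epsilon\ne0$. We have
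\begin{equation}
H=H_{\rm Kerr}-yf\,(\ell-\ell_0)^2\,.
\end{equation}
The Kerr doughnut therefore solves the Euler equation in the deformed metric, with exactly the same symmetric pressure, density, and four-velocity. The metric is tuned to the value $\ell_0$, but the profile is the simplest possible one.

The asymmetry of \eqref{counter} is not a coordinate effect. An equatorial reflection preserving $\partial_t$ and $\partial_\varphi$ would have a fixed curve extending to infinity, on which the differentials of all functions of $(g^{tt},g^{t\varphi},g^{\varphi\varphi})$ would be parallel. The Kerr functions $U$ and $V$ at $\ell=\ell_0$ are of this kind, because $H=1+V/U$ and $H-\ell H_\ell/2=1+2M/U$ there. At large $r$ they satisfy $U_r>0$ and $V_r>0$, while $U_y$ and $-V_y$ have the sign of $y$. Thus $dU\wedge dV\ne0$ for $y\ne0$. On $y=0$ we have $dU\wedge dg^{\varphi\varphi}=U_rf\,dr\wedge dy\ne0$. No fixed curve can exist.

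A general theorem must therefore use a reflection defined by the geometry. Consider any stationary, axisymmetric, circular metric with $g^{t\varphi}<0$, and \textit{define} $\sigma$, $\xi$, and $\eta$ by Eq.~\eqref{inv}, with $2Ma$ a positive constant. Equations~\eqref{HOm}--\eqref{theta} remain valid. Two points have the same $\Phi\equiv(\xi,\eta)$ exactly when their triples $(g_{tt},g_{t\varphi},g_{\varphi\varphi})$ are proportional, the factor being the ratio of the values of $\sigma$. We call the metric \textit{Kerr-like} along a curve $\cM$ of the meridional plane if two conditions hold.
\begin{itemize}
\item On $\cM$, the differential $d\Phi$ has a one-dimensional kernel, spanned by a vector $X$, and the Jacobian of $\Phi$ has a nonzero derivative along $X$.
\item For a tangent vector $\partial_s$ of $\cM$, one has $(\partial_sg^{t\varphi})^2>\partial_sg^{tt}\,\partial_sg^{\varphi\varphi}$.
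\end{itemize}
Both hold on the Kerr equator, by $J=6r^2y+\mathcal O(y^3)$ and Eq.~\eqref{disc}. By the implicit function theorem, they hold on a nearby curve for every sufficiently $C^2$-small smooth deformation of Kerr, over any given compact range of radii. No field equation, separability, or fall-off condition is involved.

The first condition says that $\Phi$ has a fold. By Whitney's theorem \cite{Whitney}, near each point of $\cM$ there are coordinates $(s,v)$ on the meridional plane, and coordinates on the $(\xi,\eta)$-plane, in which $\Phi$ is the map $(s,v)\mapsto(s,v^2)$. The reflection $T:(s,v)\mapsto(s,-v)$ is the only nontrivial local diffeomorphism with $\Phi\circ T=\Phi$. It is therefore well defined on a strip $\mathcal U$ around $\cM$, whose two connected sides it exchanges. If the spacetime has a reflection isometry across $\cM$ that preserves the Killing vectors, that isometry preserves $\Phi$ and must be $T$.

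\smallskip
\noindent\textbf{Theorem 3.} \textit{Let a torus meet $\cM$, and let $x_0$ be a point where its pressure is maximal along $\cM$. For every rotation law and barotropic equation of state,}
\begin{equation}
\frac{h(Tx)}{h(x)}=\sqrt{\frac{g_{\varphi\varphi}(x)}{g_{\varphi\varphi}(Tx)}}\label{universal}
\end{equation}
\textit{near $x_0$. The torus is thus $T$-symmetric near $x_0$ if and only if $g_{tt}$, $g_{t\varphi}$, and $g_{\varphi\varphi}$ are. For an analytic metric, one such symmetric torus forces these components to be $T$-symmetric on all of $\mathcal U$.}
\smallskip

To prove this, note that $H_s=0$ at $x_0$. By the second condition this root in $\ell$ is simple, so $\Omega_s\ne0$ and $\vartheta(\partial_s)\ne0$. In a small coordinate box around $x_0$, the cylinders are then graphs $s(v)$. Each lies in a level set of $\Omega\xi-\ell\eta$, with its own constants $\ell$ and $\Omega$. This function is even in $v$ and strictly monotonic in $s$ within the box, so $s(-v)=s(v)$.

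For $x$ near $x_0$, the points $x$ and $Tx$ thus lie on one cylinder and have the same $(\xi,\eta)$. They have the same $\psi=\sigma h^2$, which is Eq.~\eqref{universal}. The right-hand side equals $1$ exactly when $\sigma(Tx)=\sigma(x)$, i.e., when all three metric components agree. If the metric is analytic, so is $T$ on each side of $\cM$, by the inverse function theorem. The identity $\sigma\circ T=\sigma$ then extends to $\mathcal U$, and the proof is complete.

The same argument gives Eq.~\eqref{universal} near every point of $\cM\cap\cT$ at which $\vartheta\ne0$. The formula is a relativistic counterpart of the Newtonian fact that, at fixed distance from the axis, enthalpy differences in a rotating barotrope depend only on the gravitational potential \cite{Tassoul}. For a metric $\Lambda g_{\rm Kerr}$, such as that of Ref.~\cite{Tahara}, the map $\Phi$ is that of Kerr, in line with the conformal invariance of frame dragging and of the radius of gyration noted in Ref.~\cite{Hassani}. Then $T$ is simply $y\to-y$, and $h\sqrt\Lambda$ is even near $x_0$.

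A pointwise version holds even without barotropy. Since $X$ annihilates $\xi$ and $\eta$, Eq.~\eqref{euler} gives, on $\cM$,
\begin{equation}
\frac{X(p)}{w}=-\Theta\,,\qquad \Theta\equiv\frac12X(\ln\sigma)\,.
\end{equation}
The right-hand side does not contain $\ell$, whereas a $T$-symmetric pressure would have $X(p)=0$. For the class \eqref{class}, with the normalization $X^y=1$ and to first order in the $f_i$,
\begin{equation}
\Theta=\frac{1}{6r}\left[(3r-4M)f_1-\frac{r^3+3a^2r-8Ma^2}{a}\,f_2-4Ma^2f_3\right]_{y=0}.\label{Theta}
\end{equation}
To obtain this, write $\mathbf G=(g^{tt},g^{t\varphi},g^{\varphi\varphi})$, and let $\mathbf c$ be the triple of coefficients inside the bracket. On the Kerr equator, $\mathbf c\cdot\mathbf G=-3r$ and $\mathbf c\cdot\partial_r\mathbf G=\mathbf c\cdot\partial_{y^2}\mathbf G=0$. Both the displacement of $\cM$ and the component $X^r$ are of first order. Contracting the exact relation $X(\mathbf G)=-2\Theta\mathbf G$ with $\mathbf c$ therefore gives Eq.~\eqref{Theta}. For $\te=\epsilon May$ it reduces to $\Theta=2\epsilon M^2a/(3r^3)$.

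\section{Conclusions}\label{sec:con}

We have examined whether the angular momentum of a thick disk can compensate for the equatorial asymmetry of a black hole. In the \NoZ{} spacetime it cannot. A symmetric barotropic torus requires the deviation function to be even at every latitude that the torus occupies, regardless of the order in $y$ at which the symmetry is broken. For odd power-law deviations, every bound corotating torus is twisted toward the same hemisphere at every point, by the amount given in Eq.~\eqref{twist}. These results prove and extend the picture proposed in Ref.~\cite{CHT}, and they remove its fine-tuned exceptions.

Beyond the \NoZ{} family, a torus can be symmetric in a given coordinate system although the spacetime has no reflection symmetry. With respect to the reflection defined by the metric itself, the asymmetry of a torus is fixed by the geometry through Eq.~\eqref{universal}. At first order, the relevant quantity is the single combination \eqref{Theta} of the three odd metric functions.

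The results have some limits. We have considered unmagnetized test fluids in circular motion. For counterrotating tori, we have established the direction of the twist only when $|\ell|$ does not decrease outward. Theorem 3 is local to the mirror surface, and it says nothing about the meridional part of the metric, which does not enter the Euler equation.

Finally, Eq.~\eqref{twist} bounds the asymmetry from below in terms of the binding energy of the surface, with no other information on the rotation law. The cubic model also shows that a thick disk can respond to a broken $\mathbb{Z}_2$ symmetry that leaves a thin disk flat. Whether these differences can be seen in images is a question for radiative transfer calculations of the kind carried out for thin disks in Ref.~\cite{ChenPu}.

\end{document}
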